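\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\T}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lin}{\operatorname{Lin}}
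\newcommand{\dP}{\mathrm d_{\rm P}}
\renewcommand{\phi}{\varphi}

\title[Uniformly differentiable intrinsic graphs: a short proof]{Uniformly differentiable co-horizontal intrinsic graphs in Carnot groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli, Di Donato, Don and Le Donne characterized the uniformly intrinsically differentiable maps with horizontal target, in any Carnot group, through their behaviour along projected vector fields. For real-valued maps in step 2 they showed that the horizontal fields suffice. We give a short coordinate-free proof of both theorems.

The directions that can be followed on the graph, at all small scales and from all points near a given one, form a Lie algebra. When it contains the candidate tangent algebra, a geometric series gives uniform differentiability. In step 2 the only further ingredient is an estimate on one function of one variable.
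\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\noindent\begin{tabular}{l p{0.7\textwidth}}
$\fl$, $\fw$, $\fw_j$ & Lie algebras of $\LL$ and $\W$, and $\fw\cap V_j$.\\
$\Phi$, $\Sigma$ & Graph map $a\mapsto a\cdot\phi(a)$, and its image.\\
$D^\phi_W$ & Projected vector field. See \eqref{eq:D}.\\
$\lambda_A$, $\T_A$, $\ft_A$ & Homomorphism attached to $A\in\Lin(\fw_1;\fl)$, its kernel, and the Lie algebra of the kernel. See \eqref{eq:lambda}.\\
$\sigma^{-1}\dot\sigma$ & Velocity of a curve $\sigma$ in $\G$, left-translated to $\fg$.\\
$\mathcal C$, $\fc$ & Lower paratangent cone and its Lie algebra. See Definition~\ref{def:cone}.
\end{tabular}

\section{Introduction}

\subsection{A brief history of the problem}
Franchi, Serapioni and Serra Cassano introduced $C^1_{\rm H}$-hypersurfaces as noncritical level sets, and showed that they are locally intrinsic graphs \cite{FSSC01,FSSC03b}. One then wants to recognize such a surface from its graphing map $\phi$. In Heisenberg groups this was achieved in \cite{ASCV06,BSC10} for hypersurfaces and in \cite{Cor21} in higher codimension. The answer involves uniform intrinsic differentiability and a Burgers-type system $D^\phi\phi=\omega$.

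For maps with horizontal target in any Carnot group, Kozhevnikov \cite[Theorem 4.3.1]{Koz15} characterized $C^1_{\rm H}$ regularity along the integral curves of the fields $D^\phi$. Di Donato \cite{DD21} proved that it is equivalent to uniform intrinsic differentiability. Antonelli, Di Donato, Don and Le Donne \cite{ADDL} gave an analytic proof of Kozhevnikov's theorem, added a characterization by smooth approximation, and removed the vertical assumption for hypersurfaces in step 2. The last result was later used in \cite{ADD21} to treat distributional solutions.

We prove here the two main theorems of \cite{ADDL}. Its area formula is a separate matter, which we do not discuss.

\subsection{Main theorems}
\textbf{Definitions \& statements.} Throughout, $\G$ is a Carnot group with Lie algebra $\fg=V_1\oplus\dots\oplus V_\kappa$ and homogeneous norm $\|\cdot\|$, and $|\cdot|$ is a Euclidean norm on $\fg$. We fix complementary homogeneous subgroups, $\G=\W\cdot\LL$, with $\LL$ horizontal of dimension $k$. We identify the abelian group $\LL$ with its Lie algebra $\fl\subseteq V_1$. The map $\phi\colon U\to\LL$ is continuous on an open set $U\subseteq\W$, and
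\[
\Phi(a):=a\cdot\phi(a),\qquad \Sigma:=\Phi(U).
\]
The letter $\omega$ always denotes a \emph{continuous} map $U\to\Lin(\fw_1;\fl)$. We extend every $A\in\Lin(\fw_1;\fl)$ by zero on the higher layers of $\fw$, and put $Aw:=A(\log w)$ for $w\in\W$.

\begin{defi}\label{def:UID}
Let $a_0\in U$ and $p_0:=\Phi(a_0)$. For $p,q\in\Sigma$ write $p^{-1}q=w\cdot\ell$ with $w\in\W$ and $\ell\in\LL$. The map $\phi$ is \emph{uniformly intrinsically differentiable} (UID) at $a_0$, with gradient $A=\nabla^\phi\phi(a_0)\in\Lin(\fw_1;\fl)$, if
\begin{equation}\label{eq:UID}
|\ell-Aw|=o(\|w\|)\qquad\text{as }p,q\to p_0\text{ in }\Sigma.
\end{equation}
It is \emph{intrinsically differentiable} (ID) at $a_0$ if this holds with $p=p_0$ fixed.

We call $\Sigma$ a \emph{co-horizontal $C^1_{\rm H}$-surface with tangents complemented by $\LL$} if, near each $p_0\in\Sigma$, it is the zero set of an $\R^k$-valued $C^1_{\rm H}$ map $f$ whose Pansu differential $\dP f(p_0)$ is onto and has kernel complementary to $\LL$.
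\end{defi}

For $W\in\fw$, seen as a left-invariant field, the \emph{projected vector field} on $U$ is
\begin{equation}\label{eq:D}
D^\phi_W(a):=(\mathrm d\pi_\W)_{\Phi(a)}W_{\Phi(a)}.
\end{equation}
It is only continuous, so its integral curves $\gamma\colon I\to U$ need not be unique. Two properties of such a curve matter, each required for all $s,t\in I$:
\begin{align}
\phi(\gamma(t))-\phi(\gamma(s))&=\int_s^t\omega(\gamma(\tau))W\,\mathrm d\tau &&\text{when }W\in\fw_1,\tag{H}\label{H}\\
|\phi(\gamma(t))-\phi(\gamma(s))|&\le\alpha(|t-s|)\,|t-s|^{1/j} &&\text{when }W\in\fw_j,\ j>1.\tag{V}\label{V}
\end{align}
Here $\alpha$ is a \emph{modulus}, meaning that $\alpha(\varrho)\to0$ as $\varrho\to0$.

\begin{defi}\label{def:broad}
In the following, $|W|\le1$.
\begin{itemize}
\item $D^\phi\phi=\omega$ holds in the \emph{broad* sense} if every point of $U$ has a neighbourhood $U_0$ and a time $T>0$ such that, for all $a\in U_0$ and $W\in\fw_1$, some integral curve $\gamma\colon[-T,T]\to U$ of $D^\phi_W$ with $\gamma(0)=a$ satisfies \eqref{H}. It holds in the \emph{broad sense} if all integral curves satisfy \eqref{H}.
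\item $\phi$ is \emph{vertically broad* h\"older} if every point has $U_0$, $T$ and a modulus $\alpha$ such that, for all $a\in U_0$ and $W\in\fw_j$ with $j>1$, some such curve satisfies \eqref{V}. It is \emph{vertically broad h\"older} if, for each compact subset of $U$, all integral curves in that set satisfy \eqref{V} with a common modulus.
\item $D^\phi\phi=\omega$ holds in the \emph{approximate sense} if every point is the centre of a ball $B\subseteq U$ on which there are $\phi_\eps\in C^1(B;\LL)$ with $\phi_\eps\to\phi$ and $D^{\phi_\eps}_W\phi_\eps\to\omega W$ uniformly as $\eps\to0$, for all $W\in\fw_1$.
\end{itemize}
A starred condition holds \emph{in a basis} if it is required only for $W$ in fixed bases of the spaces $\fw_j$. Since $D^\phi_{cW}=cD^\phi_W$, the basis vectors may be taken of unit length.
\end{defi}

The first statement contains \cite[Theorems 1.6 and 4.17]{ADDL}, and the second contains \cite[Theorems 1.7 and 6.17]{ADDL}.

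\begin{theorem}\label{thm:A}
In any Carnot group, the following are equivalent.
\begin{itemize}
\item[(a)] $\Sigma$ is a co-horizontal $C^1_{\rm H}$-surface with tangents complemented by $\LL$.
\item[(b)] $\phi$ is UID at every point of $U$.
\item[(c)] $\phi$ is vertically broad* h\"older and, for some $\omega$, $D^\phi\phi=\omega$ in the approximate sense.
\item[(d)] $\phi$ is vertically broad* h\"older and, for some $\omega$, $D^\phi\phi=\omega$ in the broad* sense.
\item[(e)] $\phi$ is vertically broad h\"older and, for some $\omega$, $D^\phi\phi=\omega$ in the broad sense.
\end{itemize}
It suffices to assume the starred conditions in a basis. In all cases $\omega=\nabla^\phi\phi$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $\G$ have step $2$ and let $\dim\LL=1$. Then {\rm(a)} and {\rm(b)} are also equivalent to each of the following.
\begin{itemize}
\item[(c$'$)] For some $\omega$, $D^\phi\phi=\omega$ in the approximate sense.
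\item[(d$'$)] For some $\omega$, $D^\phi\phi=\omega$ in the broad* sense, or just in the broad* sense in a basis.
\item[(e$'$)] For some $\omega$, $D^\phi\phi=\omega$ in the broad sense.
\item[(f$'$)] $\phi$ is ID on $U$ and $\nabla^\phi\phi$ is continuous.
\end{itemize}
\end{theorem}

\noindent\textbf{Comments on the proofs.} The difficult implications are (d)$\Rightarrow$(b) and (d$'$)$\Rightarrow$(b). In \cite{ADDL} the first is proved by joining two points of $U$ exactly, with one integral curve for each coordinate. The errors along this chain are controlled by a double induction \cite[Propositions 4.1 and 4.5]{ADDL}. The second is proved in free groups of step 2, by means of explicit commutator loops, and is then transferred to their quotients \cite[Section 6]{ADDL}. Kozhevnikov's route, as described in \cite{ADDL}, passes through a characterization of $C^1_{\rm H}$-surfaces by uniform Hausdorff convergence to tangents, which rests on the four-cones theorem of \cite{BK14}.

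We use none of these steps. Our argument has three parts.
\begin{enumerate}
\item The directions contained in the lower paratangent cone of $\Sigma$ form a Lie algebra $\fc$ (Lemma~\ref{lem:algebra}). This takes care of all concatenations and commutators.
\item The hypothesis on a single field $D^\phi_W$ puts a single vector in $\fc$ (Lemma~\ref{lem:direction}).
\item If $\fc$ contains the candidate tangent algebra, then $\phi$ is UID (Proposition~\ref{prop:key}). To go from $p$ to $q$ on $\Sigma$, we move approximately along the candidate tangent and repeat. The errors decay geometrically, and the limit is $q$ because $\Sigma$ is a graph.
\end{enumerate}
Thus a one-sided inclusion at one point is enough. We need no upper cone, no preliminary intrinsic Lipschitz bound and no coordinate formula for the fields.

Several ingredients are borrowed. The cone is Clarke's tangent cone \cite{Cla83}, and its closure under products is the analogue of its convexity in $\R^n$. It was used to characterize submanifolds in \cite{BG12} and, in Carnot groups, in \cite{BK14}. Approaching Theorem~\ref{thm:A} through tangents is Kozhevnikov's idea, and his is the closest earlier proof. The iteration in (3) is the classical scheme of the open mapping theorem, as in \cite{Gra50}. Section~\ref{sec:fields} is a scaling version of the invariance properties and estimates of \cite[Section 4.2]{Koz15} and \cite[Section 3]{ADDL}. Subsection~\ref{sub:level} follows \cite{FSSC03b,ASCV06,DD21,ADDL}, and is included to make the proof complete. Lemma~\ref{lem:cross} condenses the crossing argument for characteristics of \cite[Theorem 5.8]{ASCV06}, \cite[Theorem 3.2]{BSC10} and \cite[Theorem 6.6]{ADDL}.

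\subsection{Structure of the paper}
Section~\ref{sec:prel} lists the standard facts that we use. Section~\ref{sec:fields} describes the blow-ups of integral curves. Theorem~\ref{thm:A} is proved in Section~\ref{sec:main}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:two}, where we also see that it fails for $\dim\LL=2$.

\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups and splittings}
All homogeneous norms are equivalent. We take $\|g\|:=d(e,g)$, where $d$ is the Carnot--Carath\'eodory distance induced by $|\cdot|$ on $V_1$. Thus $\|\ell\|=|\ell|$ on $\LL$. The dilations are denoted by $\delta_r$.

Since $\fw=\fw_1\oplus V_2\oplus\dots\oplus V_\kappa$, the subgroup $\W$ is normal. For $a,b\in U$, the components of $\Phi(a)^{-1}\Phi(b)=w\cdot\ell$ are therefore
\begin{equation}\label{eq:components}
w=\phi(a)^{-1}a^{-1}b\,\phi(a),\qquad \ell=\phi(b)-\phi(a).
\end{equation}
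The map $\Phi$ is a homeomorphism onto $\Sigma$. The set $\Sigma$ is closed in the open set $U\cdot\LL$, and meets each coset $g\LL$ at most once.

The first-layer component of $\log g$ is additive in $g$. Hence, for $A\in\Lin(\fw_1;\fl)$,
\begin{equation}\label{eq:lambda}
\lambda_A(w\cdot\ell):=\ell-Aw
\end{equation}
defines a homogeneous homomorphism $\G\to\fl$. Every homogeneous homomorphism $\G\to\fl$ that is the identity on $\LL$ has this form. The kernel of $\lambda_A$ and its Lie algebra are
\[
\T_A=\{w\cdot Aw:w\in\W\},\qquad \ft_A=\{W+AW:W\in\fw\}.
\]
The $\T_A$ are exactly the homogeneous subgroups complementary to $\LL$. So the maps $w\mapsto Aw$ are the intrinsically linear maps, and by \eqref{eq:components} Definition~\ref{def:UID} is the usual one, see \cite[Proposition 3.5]{DD21}.

Every $g\in\G$ decomposes as
\begin{equation}\label{eq:decomp}
g=w\cdot Aw\cdot\lambda_A(g),\qquad w=\pi_\W(g).
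\end{equation}
By homogeneity there is $K=K(A)\ge1$ such that, for all $g\in\G$ and $w\in\W$,
\begin{equation}\label{eq:K}
\|\pi_\W(g)\|\le K\|g\|,\qquad|\lambda_A(g)|\le K\|g\|,\qquad\|w\cdot Aw\|\le K\|w\|.
\end{equation}

\subsection{Ordinary differential equations}
For $C^1$ curves $\sigma,\theta$ in $\G$ we have the product rule
\begin{equation}\label{eq:product}
(\sigma\theta)^{-1}(\sigma\theta)^{\textstyle\cdot}=\Ad_{\theta^{-1}}(\sigma^{-1}\dot\sigma)+\theta^{-1}\dot\theta.
\end{equation}
We also use two elementary facts.
\begin{itemize}
\item[(E)] Let $\xi$ be a continuous $\fg$-valued function on a compact interval containing $0$. The problem $\eta^{-1}\dot\eta=\xi$, $\eta(0)=e$, has a unique solution. It depends continuously on $\xi$ for uniform convergence, and it is bounded in terms of $\sup|\xi|$ and the length of the interval. Indeed, $\log\eta$ is found layer by layer, by integrating polynomials in $\xi$ and in the lower layers.
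\item[(P)] For every neighbourhood $N\subseteq U$ of $a_0$ there are a neighbourhood $N'$ of $a_0$ and $T>0$ with the following property. For $|W|\le1$, each point of $N'$ is the initial point of an integral curve of $D^\phi_W$ on $[-T,T]$, and every integral curve starting in $N'$ stays in $N$ for $|t|\le T$. This is Peano's theorem, together with the local boundedness of the fields.
\end{itemize}

\subsection{$C^1_{\rm H}$ functions}
A map is $C^1_{\rm H}$ if it is Pansu differentiable with continuous differential. Then $Yf(g)=\dP f(g)(\exp Y)$ for $Y\in V_1$. If $f$ is defined on $\G$, its mollifications $f_\eps(g)=\int\rho_\eps(y)f(y^{-1}g)\,\mathrm dy$ are smooth, and $f_\eps\to f$, $Yf_\eps\to Yf$ locally uniformly for $Y\in V_1$.

We quote two classical theorems, valid in every Carnot group.
\begin{itemize}
\item[(M)] \emph{Mean value inequality} \cite[Theorem 1.41]{FS82}. There is $C=C(\G)\geq 1$ such that $|f(q)-f(p)|\le C\,d(p,q)\sup_B|\dP f|$ whenever $f$ is $C^1_{\rm H}$ near the closed ball $B$ of centre $p$ and radius $C\,d(p,q)$.
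\item[(W)] \emph{Whitney's extension theorem} \cite[Theorem 5.2]{FSSC03a}, see also \cite{VP06}. Let $F\subset\G$ be compact and let $f_0\colon F\to\R^k$ be continuous. Let $\Lambda_p\colon\G\to\R^k$ be homogeneous homomorphisms depending continuously on $p\in F$. Suppose that $|f_0(q)-f_0(p)-\Lambda_p(p^{-1}q)|=o(d(p,q))$ uniformly for $p,q\in F$. Then $f_0$ has an extension $f\in C^1_{\rm H}(\G;\R^k)$ with $\dP f(p)=\Lambda_p$ on $F$.
\end{itemize}
They enter only in Subsection~\ref{sub:level}. The implications (d)$\Rightarrow$(b) and (d$'$)$\Rightarrow$(b) do not use them.

\section{Projected vector fields and their integral curves}\label{sec:fields}

In this section we show that the equation of an integral curve keeps its form under translations and dilations. We then deduce the behaviour of ID and UID maps along all integral curves.

\subsection{Invariance under blow-up}
As $\W$ is normal, $\pi_\W(\Phi(a)\exp(tW))=a\exp(t\Ad_{\phi(a)}W)$. Hence $\gamma$ is an integral curve of $D^\phi_W$ if and only if
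\begin{equation}\label{eq:ode}
\gamma^{-1}\dot\gamma=\Ad_{\phi(\gamma)}W.
\end{equation}

\begin{lem}\label{lem:blowup}
Let $W\in\fw_j$, let $\gamma$ be an integral curve of $D^\phi_W$, and let $p:=\Phi(\gamma(0))$. For $r>0$ write
\[
\delta_{1/r}\bigl(p^{-1}\Phi(\gamma(r^jt))\bigr)=\eta_r(t)\cdot u_r(t),\qquad\eta_r(t)\in\W,\quad u_r(t)\in\LL.
\]
Then $\eta_r(0)=e$, and
\begin{equation}\label{eq:blowup}
u_r(t)=\frac{\phi(\gamma(r^jt))-\phi(\gamma(0))}{r},\qquad\eta_r^{-1}\dot\eta_r=\Ad_{u_r}W.
\end{equation}
\end{lem}
\begin{proof}
Let $a:=\gamma(0)$. By \eqref{eq:components}, $u_1=\phi(\gamma)-\phi(a)$ and $\eta_1=\phi(a)^{-1}a^{-1}\gamma\,\phi(a)$. So \eqref{eq:product} and \eqref{eq:ode} give $\eta_1^{-1}\dot\eta_1=\Ad_{\phi(a)^{-1}}\Ad_{\phi(\gamma)}W=\Ad_{u_1}W$. The general case follows from $u_r(t)=u_1(r^jt)/r$, $\eta_r(t)=\delta_{1/r}\eta_1(r^jt)$ and the identity $r^j\delta_{1/r}(\Ad_uW)=\Ad_{u/r}W$.
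\end{proof}

\subsection{Differentiable maps along integral curves}

\begin{prop}\label{prop:along}
Let $\phi$ be UID at $a_0$ with gradient $A$. Then
\begin{equation}\label{eq:along}
|\phi(\gamma(t))-\phi(\gamma(0))-tAW|=o(|t|^{1/j})\qquad\text{as }(\gamma(0),t)\to(a_0,0),
\end{equation}
uniformly over $W\in\fw_j$ with $|W|\le1$ and over the integral curves $\gamma$ of $D^\phi_W$. If $\phi$ is only ID at $a_0$, the same holds for the curves with $\gamma(0)=a_0$.
\end{prop}
\begin{proof}
Replacing $W$ by $-W$ if necessary, assume $t>0$. With the notation of Lemma~\ref{lem:blowup}, set
\[
r:=t^{1/j}+\max_{[0,t]}|u_1|.
\]
On $[0,t/r^j]\subseteq[0,1]$ we have $|u_r|\le1$. By \eqref{eq:blowup} and (E), $\|\eta_r\|\le C$ there, with $C=C(\G)$. That is, $\|\eta_1\|\le Cr$ on $[0,t]$. Moreover $A\eta_1(\tau)=\tau AW$, since $\Ad_uW$ and $W$ have the same first-layer component.

Let $0<\eps\le1/(2C)$. If $(\gamma(0),t)$ is close to $(a_0,0)$, then (P) and \eqref{eq:UID} give
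\[
|u_1(\tau)-\tau AW|\le\eps\|\eta_1(\tau)\|\le C\eps r,\qquad\forall\tau\in[0,t].
\]
We have $|\tau AW|\le|A|t^{1/j}$, because $AW=0$ when $j>1$. Thus $r\le(1+|A|)t^{1/j}+r/2$, and so $|u_1(t)-tAW|\le2C(1+|A|)\,\eps\,t^{1/j}$. When $\gamma(0)=a_0$, we have used \eqref{eq:UID} only with $p=p_0$.
\end{proof}

For $W\in\fw_1$, this identifies $AW$ with the derivative of $\phi\circ\gamma$ as $\gamma$ passes through $a_0$. In particular the gradient is unique.

\begin{coroll}\label{cor:broad}
\begin{itemize}
\item[(i)] If $\phi$ is ID on $U$ with continuous gradient, then $D^\phi\phi=\nabla^\phi\phi$ in the broad sense.
\item[(ii)] If $\phi$ is UID on $U$, then $\nabla^\phi\phi$ is continuous and $\phi$ is vertically broad h\"older.
\end{itemize}
\end{coroll}
\begin{proof}
For $W\in\fw_1$ we have $(\phi\circ\gamma)'=\nabla^\phi\phi(\gamma)W$ along every integral curve, and (i) follows.

For (ii), take $j=1$ and $\gamma(0)=a$ in \eqref{eq:along}, divide by $|t|$ and let $t\to0$. This shows that $\nabla^\phi\phi(a)W\to\nabla^\phi\phi(a_0)W$ as $a\to a_0$. If \eqref{V} had no common modulus on some compact set, there would be $j>1$, $\eps>0$, curves $\gamma_n$ in that set and times $t_n\to0$ with $|\phi(\gamma_n(t_n))-\phi(\gamma_n(0))|>\eps|t_n|^{1/j}$. This contradicts \eqref{eq:along} at a cluster point of $\gamma_n(0)$.
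\end{proof}

\section{The main theorem in arbitrary Carnot groups}\label{sec:main}

Subsection~\ref{sub:cone} contains the core of the paper, namely the passage from integral curves to uniform differentiability. Subsection~\ref{sub:level} deals with level sets and approximations. The implications are assembled in Subsection~\ref{sub:proofA}.

\subsection{From integral curves to uniform differentiability}\label{sub:cone}
Fix $a_0\in U$ and $p_0:=\Phi(a_0)$. For $p\in\Sigma$ and $r>0$, put $\Sigma_{p,r}:=\delta_{1/r}(p^{-1}\Sigma)$.

\begin{defi}\label{def:cone}
The \emph{lower paratangent cone} of $\Sigma$ at $p_0$ is
\[
\mathcal C:=\{g\in\G:\ d(g,\Sigma_{p,r})\to0\text{ as }(p,r)\to(p_0,0),\ p\in\Sigma\}.
\]
We set $\fc:=\{Y\in\fg:\exp(\R Y)\subseteq\mathcal C\}$.
\end{defi}

\begin{lem}\label{lem:algebra}
The convergence in Definition~\ref{def:cone} is uniform on compact subsets of $\mathcal C$, and $\fc$ is a Lie subalgebra of $\fg$.
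\end{lem}
\begin{proof}
The functions $d(\cdot,\Sigma_{p,r})$ are $1$-Lipschitz. This gives the uniformity, and shows that $\mathcal C$ is closed. Clearly $e\in\mathcal C$.

Let $g,h\in\mathcal C$, let $p_n\to p_0$ in $\Sigma$ and let $r_n\to0$. Choose $q_n\in\Sigma$ with $\delta_{1/r_n}(p_n^{-1}q_n)\to g$. Then $q_n\to p_0$, so we can choose $x_n\in\Sigma$ with $\delta_{1/r_n}(q_n^{-1}x_n)\to h$. Multiplying, $\delta_{1/r_n}(p_n^{-1}x_n)\to gh$, so $gh\in\mathcal C$. Hence $\mathcal C\cap\mathcal C^{-1}$ is a closed subgroup of $\G$, and $\fc$ is its Lie algebra.
\end{proof}

\begin{lem}\label{lem:direction}
Let $W\in\fw_j$ and $A\in\Lin(\fw_1;\fl)$. Suppose that each $a$ near $a_0$ is the initial point of an integral curve $\gamma_a\colon[-T,T]\to U$ of $D^\phi_W$, with $T$ independent of $a$, and that
\begin{equation}\label{eq:good}
|\phi(\gamma_a(t))-\phi(a)-tAW|=o(|t|^{1/j})\qquad\text{as }(a,t)\to(a_0,0).
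\end{equation}
Then $W+AW\in\fc$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:blowup} to $\gamma_a$, and let $(a,r)\to(a_0,0)$. Since $r^{j-1}AW=AW$ for every $j$, \eqref{eq:good} says that $u_r(t)\to u(t):=tAW$ uniformly on bounded intervals. By (E), $\eta_r$ converges to the solution of $\eta^{-1}\dot\eta=\Ad_uW$, $\eta(0)=e$. By \eqref{eq:product}, the curve $\eta u$ has constant left-translated velocity $W+AW$. So for every $t\in\R$ the points $\eta_r(t)u_r(t)\in\Sigma_{\Phi(a),r}$ converge to $\exp(t(W+AW))$.
\end{proof}

\begin{prop}\label{prop:key}
If $\ft_A\subseteq\fc$, then $\phi$ is UID at $a_0$ with gradient $A$.
\end{prop}
\begin{proof}
Let $K$ be as in \eqref{eq:K} and let $0<\eps\le1/(2K)$. The compact set $\{w\cdot Aw:\|w\|=1\}\subseteq\T_A=\exp\ft_A$ lies in $\mathcal C$. By Lemma~\ref{lem:algebra}, used at scale $r=\|w\|$, there is $\rho>0$ such that $\overline{B(p_0,\rho)}\subseteq U\cdot\LL$ and the following holds.
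\begin{itemize}
\item[$(*)$] If $x\in\Sigma\cap\overline{B(p_0,\rho)}$, $w\in\W$ and $\|w\|\le\rho$, then $x\cdot w\cdot Aw=x'\cdot h$ for some $x'\in\Sigma$ and some $h\in\G$ with $\|h\|\le\eps\|w\|$.
\end{itemize}

Take $p,q\in\Sigma$ so close to $p_0$ that $d(p_0,p)+4K\|\pi_\W(p^{-1}q)\|\le\rho$. Start from $x_0:=p$. Given $x_n\in\Sigma$, use \eqref{eq:decomp} to write
\[
x_n^{-1}q=w_n\cdot Aw_n\cdot\ell_n,\qquad w_n=\pi_\W(x_n^{-1}q),\quad\ell_n=\lambda_A(x_n^{-1}q).
\]
Then use $(*)$ to write $x_n\cdot w_n\cdot Aw_n=x_{n+1}\cdot h_n$. We obtain $x_{n+1}^{-1}q=h_n\cdot\ell_n$. Since $\ell_n\in\LL$, this means that
\[
w_{n+1}=\pi_\W(h_n),\qquad\ell_{n+1}=\ell_n+\lambda_A(h_n).
\]
Hence, by \eqref{eq:K},
\[
\|w_{n+1}\|\le\tfrac12\|w_n\|,\qquad|\ell_{n+1}-\ell_n|\le K\eps\|w_n\|,\qquad d(x_n,x_{n+1})\le2K\|w_n\|.
\]
By induction, $\|w_n\|\le2^{-n}\|w_0\|$ and $d(p,x_n)\le4K\|w_0\|$. So $(*)$ applies at every step, and $x_n$ converges to a point $x$ of the closed set $\Sigma\cap\overline{B(p_0,\rho)}$.

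As $w_n\to e$, we have $q\in x\LL$. Both $x$ and $q$ lie on the graph, so $x=q$. Therefore $\ell_n\to0$, and
\[
|\lambda_A(p^{-1}q)|=|\ell_0|\le\sum_{n\ge0}|\ell_{n+1}-\ell_n|\le2K\eps\,\|\pi_\W(p^{-1}q)\|.
\]
This is \eqref{eq:UID}.
\end{proof}

\begin{coroll}\label{cor:db}
Suppose that, in a basis, $\phi$ is vertically broad* h\"older and $D^\phi\phi=\omega$ in the broad* sense. Then $\phi$ is UID on $U$ and $\nabla^\phi\phi=\omega$.
\end{coroll}
\begin{proof}
Fix $a_0$ and put $A:=\omega(a_0)$. Every basis vector $W\in\fw_j$ satisfies \eqref{eq:good}. For $j=1$ this follows from \eqref{H}, (P) and the continuity of $\omega$. For $j>1$ it follows from \eqref{V}. The vectors $W+AW$ span $\ft_A$, so $\ft_A\subseteq\fc$ by Lemmas~\ref{lem:direction} and~\ref{lem:algebra}. Now apply Proposition~\ref{prop:key}.
\end{proof}

\begin{rem}
Since $\fc$ is a Lie algebra, it is enough that the vectors $W+AW$ \emph{generate} $\ft_A$. In particular no vertical assumption is needed at points where $\ft_{\omega(a_0)}$ is generated by its first layer. This is always so in $\mathbb H^n$ with $k<n$, the case treated in \cite[Section 5.1]{ADDL}.
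\end{rem}

\subsection{Level sets and local approximability}\label{sub:level}

\begin{prop}\label{prop:ab}
If {\rm(a)} holds, then $\phi$ is UID on $U$.
\end{prop}
\begin{proof}
Let $f$ define $\Sigma$ near $p_0$. The restriction of $\dP f(p_0)$ to $\LL$ is a linear isomorphism onto $\R^k$. Composing $f$ with its inverse, we may assume that $\dP f(p_0)=\lambda_A$ for some $A$. The differential of $f-\lambda_A$ is continuous and vanishes at $p_0$, and $f=0$ on $\Sigma$. So (M) gives $|\lambda_A(p^{-1}q)|=o(d(p,q))$ as $p,q\to p_0$ in $\Sigma$. By \eqref{eq:decomp} and \eqref{eq:K},
\[
d(p,q)\le K\|\pi_\W(p^{-1}q)\|+|\lambda_A(p^{-1}q)|.
\]
Absorbing the last term yields \eqref{eq:UID}.
\end{proof}

\begin{prop}\label{prop:bac}
If $\phi$ is UID on $U$, then {\rm(a)} holds, and $D^\phi\phi=\nabla^\phi\phi$ in the approximate sense.
\end{prop}
\begin{proof}
The gradient $A_a:=\nabla^\phi\phi(a)$ is continuous by Corollary~\ref{cor:broad}. Let $N\subset U$ be a compact neighbourhood of $a_0$. On $F:=\Phi(N)$ consider the data $f_0=0$ and $\Lambda_{\Phi(a)}=\lambda_{A_a}$. If $p_n,q_n\in F$ both tend to $\Phi(a)$, then \eqref{eq:UID} at $a$, \eqref{eq:K} and the continuity of the gradient give $|\Lambda_{p_n}(p_n^{-1}q_n)|=o(d(p_n,q_n))$. By compactness, (W) applies. We obtain $f\in C^1_{\rm H}(\G;\fl)$ with
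\[
f(\Phi(a))=0,\qquad\dP f(\Phi(a))=\lambda_{A_a},\qquad\forall a\in N.
\]

Let $\nabla_\LL f$ denote the restriction of $\dP f$ to $\LL$. It is the differential of $\ell\mapsto f(a\cdot\ell)$, and it equals the identity $I$ on $F$. Choose an open ball $Q\subset\fl$ centred at $\phi(a_0)$ and an open ball $B\subset N$ centred at $a_0$ such that
\[
\phi(\overline B)\subset Q,\qquad|\nabla_\LL f-I|\le1/4\quad\text{on }\overline B\cdot\overline Q.
\]
For $a\in B$ the map $\ell\mapsto\ell-f(a\cdot\ell)$ is $\frac14$-Lipschitz on $Q$, so $\phi(a)$ is its only fixed point. Thus $\Sigma$ is the zero set of $f$ in $B\cdot Q$, which proves (a).

Now mollify $f$. For small $\eps$ and all $a\in B$, the map $\ell\mapsto\ell-f_\eps(a\cdot\ell)$ is $\frac12$-Lipschitz on $Q$. It moves $\phi(a)$ by at most $\theta_\eps:=\sup_B|f_\eps\circ\Phi|$, and $\theta_\eps\to0$. Hence it sends the closed ball of centre $\phi(a)$ and radius $2\theta_\eps$, which lies in $Q$, into itself. It therefore has a unique fixed point $\phi_\eps(a)$ in $Q$, and $|\phi_\eps-\phi|\le2\theta_\eps$. By the Euclidean implicit function theorem, $\phi_\eps$ is smooth.

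Let $W\in\fw_1$ and let $\gamma$ be an integral curve of $D^{\phi_\eps}_W$. By \eqref{eq:product} and \eqref{eq:ode}, the curve $\gamma\cdot\phi_\eps(\gamma)$ has left-translated velocity $W+(D^{\phi_\eps}_W\phi_\eps)(\gamma)$. Since $f_\eps$ vanishes along it,
\[
(D^{\phi_\eps}_W\phi_\eps)(a)=-\bigl((\nabla_\LL f_\eps)^{-1}Wf_\eps\bigr)(a\cdot\phi_\eps(a)).
\]
The right-hand side converges uniformly on $B$ to $-Wf(\Phi(a))=A_aW$.
\end{proof}

\begin{prop}\label{prop:cd}
If $D^\phi\phi=\omega$ in the approximate sense, then $D^\phi\phi=\omega$ in the broad* sense.
\end{prop}
\begin{proof}
Let $N$ be a compact neighbourhood of $a_0$ inside the ball on which the $\phi_\eps$ are defined, and let $W\in\fw_1$ with $|W|\le1$. By \eqref{eq:ode}, the fields $D^{\phi_\eps}_W$ converge uniformly on $N$ to $D^\phi_W$. They are bounded there independently of $W$ and of small $\eps$. So there are $T>0$ and a neighbourhood $U_0$ of $a_0$, independent of $W$ and $\eps$, such that the integral curve $\gamma_\eps$ of $D^{\phi_\eps}_W$ from any $a\in U_0$ exists on $[-T,T]$ and stays in $N$.

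These curves are equi-Lipschitz. A subsequence converges uniformly to an integral curve of $D^\phi_W$ starting from $a$. Passing to the limit in
\[
\phi_\eps(\gamma_\eps(t))-\phi_\eps(\gamma_\eps(s))=\int_s^t(D^{\phi_\eps}_W\phi_\eps)(\gamma_\eps(\tau))\,\mathrm d\tau
\]
gives \eqref{H}.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:proofA}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Propositions~\ref{prop:ab} and~\ref{prop:bac} give (a)$\Leftrightarrow$(b). Corollary~\ref{cor:broad} gives (b)$\Rightarrow$(e). By (P), each broad condition implies its starred version. This gives (e)$\Rightarrow$(d) and, together with Proposition~\ref{prop:bac}, also (b)$\Rightarrow$(c). Proposition~\ref{prop:cd} gives (c)$\Rightarrow$(d).

Finally, Corollary~\ref{cor:db} gives (d)$\Rightarrow$(b) and $\omega=\nabla^\phi\phi$, using the starred conditions only in a basis. The passages from (c) and (e) to (d) keep the same $\omega$.
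\end{proof}

\section{Carnot groups of step 2}\label{sec:two}

Let $\G$ have step 2 and let $\fl=\R X$. We regard $\phi$ and $\omega W$ as real-valued. The brackets of horizontal tangent vectors belong to $\fc$ automatically, so only the directions $[X,W]$ remain to be treated. The reason they behave well is that two integral curves of $D^\phi_W$ whose initial points differ in the direction $[X,W]$ lie in one plane, where they cannot cross transversally.

\subsection{Vertical regularity of broad* solutions}

\begin{lem}\label{lem:cross}
Let $W\in\fw_1$ with $|W|\le1$, and put $Z:=[X,W]$. Suppose that each $a$ near $a_0$ is the initial point of an integral curve $\gamma_a\colon[-T,T]\to U$ of $D^\phi_W$ satisfying \eqref{H}. Then
\[
|\phi(a\exp(hZ))-\phi(a)|=o(|h|^{1/2})\qquad\text{as }(a,h)\to(a_0,0).
\]
\end{lem}
\begin{proof}
Fix $\eps>0$. By (P) and the continuity of $\omega$, there are a neighbourhood $N'$ of $a_0$ and $T'\in(0,T]$ such that
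\[
|\omega(\gamma_a(t))W-\omega(a_0)W|\le\eps^2/2,\qquad\forall a\in N',\quad|t|\le T'.
\]
Let $a$ and $b:=a\exp(hZ)$ lie in $N'$, and assume $0<t_0:=|h|^{1/2}/\eps\le T'$.

Equation \eqref{eq:ode} reads $\gamma^{-1}\dot\gamma=W+\phi(\gamma)Z$, and $Z$ is central. By the uniqueness in (E),
\[
\gamma_b(t)=\gamma_a(t)\exp(z(t)Z),\qquad z(t):=h+\int_0^t\bigl(\phi(\gamma_b(\tau))-\phi(\gamma_a(\tau))\bigr)\,\mathrm d\tau.
\]
By \eqref{H}, $z$ is $C^2$ and $|z''|\le\eps^2$ on $[-t_0,t_0]$. Moreover \emph{$z'$ vanishes wherever $z$ does}, because at such a time the two curves meet.

We claim that $|\phi(b)-\phi(a)|=|z'(0)|\le2\eps|h|^{1/2}$. Otherwise, on $[-t_0,t_0]$ we would have
\[
|z'|>2\eps|h|^{1/2}-\eps^2t_0=\eps|h|^{1/2}.
\]
Then $z$ would be monotone, and would vary by more than $\eps|h|^{1/2}t_0=|z(0)|$ on each of $[-t_0,0]$ and $[0,t_0]$. So $z$ would vanish at a point where $z'\ne0$, a contradiction.
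\end{proof}

\begin{prop}\label{prop:two}
If $D^\phi\phi=\omega$ in the broad* sense in a basis $(W_i)$ of $\fw_1$, then $\phi$ is UID on $U$ and $\nabla^\phi\phi=\omega$.
\end{prop}
\begin{proof}
Fix $a_0$ and put $A:=\omega(a_0)$. As in Corollary~\ref{cor:db}, the vectors $Y_i:=W_i+AW_i$ belong to $\fc$. By Lemma~\ref{lem:algebra}, so do the brackets $[Y_i,Y_{i'}]$.

The vector $Z_i:=[X,Y_i]=[X,W_i]\in\fw_2$ is central, so the integral curves of $D^\phi_{Z_i}$ are $t\mapsto a\exp(tZ_i)$. Lemmas~\ref{lem:cross} and~\ref{lem:direction} then give $Z_i\in\fc$.

Since $X$ and the $Y_i$ span $V_1$, the vectors $[Y_i,Y_{i'}]$ and $Z_i$ span $V_2$. Hence $\ft_A=\operatorname{span}\{Y_i\}\oplus V_2\subseteq\fc$, and Proposition~\ref{prop:key} applies.
\end{proof}

\subsection{Proof of the main theorem in step 2}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:A} gives (a)$\Leftrightarrow$(b)$\Rightarrow$(c$'$), and Proposition~\ref{prop:cd} gives (c$'$)$\Rightarrow$(d$'$). Corollary~\ref{cor:broad} gives (b)$\Rightarrow$(f$'$)$\Rightarrow$(e$'$), and (P) gives (e$'$)$\Rightarrow$(d$'$). Proposition~\ref{prop:two} gives (d$'$)$\Rightarrow$(b).
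\end{proof}

The assumption $\dim\LL=1$ cannot be dropped. To see this we combine the splitting used in \cite{JNGV21} with a function of the type considered in \cite[Example 2.7]{ADDL}, where it is credited to Serapioni.

\begin{exa}
Let $\G=\mathbb H^1\times\R$, with horizontal generators $X,Y,S$ and only nontrivial bracket $[X,Y]=Z$. Take $\fl=\operatorname{span}\{X,S\}$, $\fw=\operatorname{span}\{Y,Z\}$, and
\[
\phi(\exp(yY+zZ)):=g(z)S,\qquad g(z):=z\sin(z^{-2}),\quad g(0):=0.
\]
As $S$ is central, \eqref{eq:components} gives $w=a^{-1}b$. For each fixed $z$ we have $|g(z')-g(z)|=O(|z'-z|)$ as $z'\to z$. Hence $\phi$ is ID everywhere with zero gradient, and (f$'$), (e$'$), (d$'$) hold. Mollifying $g$ gives (c$'$).

However, for $z_n:=(n\pi+\pi/2)^{-1/2}$, the increment $|g(z_{n+1})-g(z_n)|$ is of order $n^{-1/2}$, while $|z_{n+1}-z_n|^{1/2}$ is of order $n^{-3/4}$. So $\phi$ is not UID at $e$. The introduction of \cite{ADDL} asks whether an ID map with continuous gradient must be UID. In codimension 2 the answer is therefore negative.
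\end{exa}

\end{document}
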